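\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}
\title{The Riemann hypothesis for polynomials associated to derivatives of $L$-functions of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diamantis and Rolen attached a ``period polynomial'' to each derivative of the completed $L$-function of a level one eigenform and conjectured that its zeros lie on the unit circle. We prove this for Eisenstein series of every weight and for derivatives of every order, with no exceptions. We prove the same for the odd parts of these polynomials. The zeros are simple, and we locate each of them in an explicit arc.
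\end{abstract}

\section{Introduction}
The critical $L$-values of a modular form $f$ of weight $k$ for $\operatorname{SL}_2(\mathbb Z)$ are collected in its period polynomial. Diamantis and Rolen \cite{DR} showed that Eichler cohomology supplies a similar polynomial for each derivative of $\Lambda_f(s)=(2\pi)^{-s}\Gamma(s)L_f(s)$. This polynomial and its ``odd part'' are
\begin{align*}
Q_{f,m}(z)&:=\sum_{n=0}^{k-2}\binom{k-2}{n}i^{1-n}\Lambda_f^{(m)}(n+1)z^{k-2-n},\\
Q^-_{f,m}(z)&:=\sum_{\substack{n=1\\ n\text{ odd}}}^{k-3}\binom{k-2}{n}i^{1-n}\Lambda_f^{(m)}(n+1)z^{k-3-n}.
\end{align*}

\begin{conjecture}[Diamantis--Rolen]\label{conj}
Let $f$ be a Hecke eigenform and $m\ge0$. Then all zeros of $Q_{f,m}$ lie on the unit circle. So do those of $Q^-_{f,m}$, apart from trivial real zeros.
\end{conjecture}

Their main theorem concerns the Eisenstein series $E_k$ with $4\mid k$. It gives the unimodularity of the zeros of the odd part for $m=1$. For larger $m$ it applies to a different polynomial, built from the derivatives of $\Lambda_{E_k}(s)/\cos(\pi s/2)$. In this paper we settle the Eisenstein case of the conjecture completely.

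\begin{thm}\label{main}
Let $k\ge4$ be even and let $m\ge0$.
\begin{enumerate}
\item[i).] The polynomial $Q_{E_k,m}$ has $k-2$ simple zeros, all on the unit circle.
\item[ii).] If $k\ge6$, then $Q^-_{E_k,m}$ has $k-4$ simple zeros, all on the unit circle.
\end{enumerate}
\end{thm}

For $k=4$ the odd part is constant. The proof also separates the zeros by points that depend only on $k$ and the parity of $m$. Throughout, we write
$$w:=k-2,\qquad h:=w/2,\qquad N:=k-1.$$

\begin{thm}\label{loc}
Let $k\ge8$. Set $\phi_j=\pi j/(w-2)$ for $0\le j\le h-1$, $\phi_j=\pi j/w$ for $-h\le j<0$, and $\phi_{-h-1}=-\pi/2$.
\begin{enumerate}
\item[i).] The function $Q_{E_k,m}(e^{-i\phi})$ has exactly one zero in each interval $(\phi_j,\phi_{j+2})$ with $j\equiv m\pmod 2$. The other zeros of $Q_{E_k,m}$ are the reflections of these in the imaginary axis and, if $m\equiv h\pmod2$, the points $\pm i$.
\item[ii).] The zeros of $Q^-_{E_k,m}$ strictly interlace with those of $z^{k-4}-(-1)^m$.
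\end{enumerate}
\end{thm}

\noindent{\bf Example.} For $k=12$ and $m=2$, the odd part is approximately a multiple of
$$z^8-0.177z^6-0.266z^4-0.177z^2+1.$$
Its zeros in the first quadrant have arguments near $18.5$ and $67.6$ degrees, one on each side of $45$ degrees. Already here the coefficients change sign, so the Enestr\"om--Kakeya argument of \cite{DR} is not available.

\section{Background and structure of the paper}
For $m=0$ and cuspidal $f$, the two parts of Conjecture \ref{conj} are theorems of El-Guindy and Raji \cite{ER} and of Conrey, Farmer and Imamo\=glu \cite{CFI}. Jin, Ma, Ono and Soundararajan \cite{JMOS} treated the full polynomial of newforms of any level, and Im and Kim \cite{IK} did so for $m=1$ outside finitely many weights and levels. More recently, Jin has studied binomial sums of this shape for entire functions with zeros in a narrow strip (see \cite{J} and the references there). That hypothesis holds for cuspidal newforms and passes to all derivatives. It fails for $\Lambda_{E_k}$, which has poles, and has zeros at distance about $k/2$ from its line of symmetry.

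For Eisenstein series, Murty, Smyth and Wang \cite{MSW} and Lal\'\i n and Smyth \cite{LS} located the zeros of Zagier's version of the odd and full period polynomials. The case $m=0$ of Theorem \ref{main} concerns Brown's version. Its unimodularity was a question of Berndt and Straub \cite{BS}, answered by Choi and Im \cite{CI}. In higher level, Pathak \cite{P} has found an Eisenstein newform for which unimodularity fails even when $m=0$.

As in \cite{CFI,JMOS,P}, we count sign changes on the circle. To treat all $m$ at once, we regard the polynomials as Taylor coefficients of one function of an auxiliary variable $u$. The signs we need then amount to the positivity of certain power series.

Section \ref{gen} introduces this function. Its main result is an exact positivity statement for the gamma factors, proved by locating all zeros of the even and odd parts of Meixner--Pollaczek polynomials. Section \ref{zeros} proves the theorems. On one half of the circle we compare with the gamma factors, and on the other we use the Fourier expansion of $E_k$. The numerical constants there come from short explicit expansions and from functions of one variable.

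\section{Series associated to values of derivatives of $L$-functions}\label{gen}
For real power series $X,Y$ in $u$, we write $X\preceq Y$ if every coefficient of $Y-X$ is non-negative, and $X\prec Y$ if every one is positive. We write $X=X_+-X_-$ for the splitting into terms with positive and negative coefficients, and set $|X|=X_++X_-$. Put $\cc=\cos(\pi u/2)$, $\sn=\sin(\pi u/2)$ and
$$P_n=\prod_{j=1}^n\Big(1+\frac uj\Big),\qquad K_n=\prod_{j>n}\Big(1-\frac{u^2}{j^2}\Big)^{-1},\qquad \Pi_a^b=\prod_{j=a}^b\Big(1-\frac uj\Big)^{-1}.$$
Since $K_0=\pi u/\sin\pi u$, we have
\begin{equation}\label{prod}
\cc K_0=\prod_{j\text{ even}}\Big(1-\frac{u^2}{j^2}\Big)^{-1},\qquad
\sn K_0=\frac{\pi u}2\prod_{j\text{ odd}}\Big(1-\frac{u^2}{j^2}\Big)^{-1}.
\end{equation}

\subsection{The generating series}
We normalize $E_k$ so that $\Lambda(s):=\Lambda_{E_k}(s)=(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-k+1)$. Define real polynomials $F_m$ by
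$$F(u,z)=\sum_{m\ge0}F_m(z)u^m:=-\frac{(2\pi)^k}{w!}\sum_{n=0}^w\binom wn\Lambda(N-n+u)z^n,$$
and let $F_m^-$ consist of the odd powers of $z$ in $F_m$. Up to non-zero constants, $Q_{E_k,m}(z)$ is $F_m(iz)$ and $Q^-_{E_k,m}(z)$ is $F_m^-(iz)/z$. The functional equation $\Lambda(s)=i^k\Lambda(k-s)$ gives
\begin{equation}\label{sym}
z^wF_m(1/z)=(-1)^{h+m+1}F_m(z).
\end{equation}
The functional equation of $\zeta$ gives
\begin{equation}\label{F}
F(u,z)=2\sum_{n=0}^w\sin\Big(\frac\pi2(n-u)\Big)\gamma_n^wZ_nz^n,
\end{equation}
where $Z_n:=\zeta(n+1-u)\zeta(w-n+1+u)$ and
$$\gamma_n^d:=\frac{\Gamma(n+1-u)\Gamma(d-n+1+u)}{n!\,(d-n)!}=K_0P_n(-u)P_{d-n}(u)=K_n\frac{P_{d-n}}{P_n}.$$

The following monotonicity is essentially the one used in \cite{DR}.

\begin{lem}\label{mono}
The series $\gamma_n^d$ for $0\le n\le d/2$, and $Z_n-1$ for $1\le n\le h$, are $\succeq0$ and decrease with $n$ for the order $\preceq$.
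\end{lem}
\begin{proof}
The first claim is clear from the last formula for $\gamma_n^d$. By the Euler product, the $j$-th coefficient of $\log Z_n$ is a fixed positive combination of the numbers $a^{-n-1}+(-1)^ja^{n-w-1}$, with $a$ a prime power. These are non-negative and decreasing for $n\le h$.
\end{proof}

We also need a second expression for $F$. Let $G_a$ be a random variable with density $x^{a-1}e^{-x}/\Gamma(a)$ on $x>0$, and let $\E$ denote expectation.

\begin{lem}\label{Hlem}
For $\re Y>0$ we have $F(u,-Y)=H(u,Y)+i^kY^wH(-u,1/Y)$, where
$$H(u,Y):=\zeta(k)\Pi_1^NY^{u-1}-2\pi\sum_{n\ge1}\sigma_{-N}(n)e^{-2\pi nY}\,\E\Big(Y+\frac{G_N}{2\pi n}\Big)^u.$$
\end{lem}
\begin{proof}
Splitting Hecke's integral at $Y$ gives $\Lambda(s)=I(s,Y)+i^kI(k-s,1/Y)$, with
$$I(s,Y)=\int_Y^{Y+\infty}\sum_{n\ge1}\sigma_N(n)e^{-2\pi nv}v^{s-1}dv-\frac{N!\,\zeta(k)}{(2\pi)^k}\,\frac{Y^{s-k}}{k-s}.$$
Insert this in the definition of $F$. The binomial theorem and the identity $\sum_n\binom wn(-1)^n/(n+1-u)=\Pi_1^N/N$ turn the terms $I(s,Y)$ into $H(u,Y)$. The other terms are treated in the same way after replacing $n$ by $w-n$.
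\end{proof}

\subsection{Positivity for the gamma factors}
\begin{prop}\label{MP}
Let $d\ge2$.
\begin{enumerate}
\item[i).] If $d$ is even and $\phi=\pi j/d$ with $0\le j\le d$, then $\sn\sum_{n=0}^d\gamma_n^d\sin n\phi\succeq0$.
\item[ii).] If $d$ is odd and $\phi=\pi j/(d-1)$ with $0\le j\le d-1$, then
$$\cc\sum_{n=0}^d\gamma_n^d\big(\cos n\phi+\cos(n-1)\phi\big)\succeq0.$$
\end{enumerate}
\end{prop}
\begin{proof}
Set $M(u,q)=\sum_nP_n(-u)P_{d-n}(u)q^n$ and $D=d+1$. Since $M(u,1)=D$, the cases $\phi=0,\pi$ are immediate from \eqref{prod}. So let $\alpha=\phi/2\in(0,\pi/2)$. Define a real polynomial $g$, for real $u$, by
$$g(u)=\im M(u,e^{2i\alpha})\ \text{ in i),}\qquad g(u)=\re\big(e^{-i\alpha}M(u,e^{2i\alpha})\big)\ \text{ in ii).}$$
The two series in question are $\sn K_0g$ and $2\cos\alpha\,\cc K_0g$. We will find all zeros of $g$.

The function $p(x,\alpha)=e^{-id\alpha}M(ix,e^{2i\alpha})$ is the coefficient of $t^d$ in $(1-te^{i\alpha})^{-1+ix}(1-te^{-i\alpha})^{-1-ix}$. It is therefore the Meixner--Pollaczek orthogonal polynomial $P_d^{(1)}(x;\alpha)$ \cite[\S18.23]{NIST}. It is real, has only real zeros, and satisfies $p(-x,\alpha)=(-1)^dp(x,\pi-\alpha)$. By the choice of $\phi$, $g(ix)$ is a non-zero constant times
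\begin{equation}\label{pm}
p(x,\alpha)\mp(-1)^jp(-x,\alpha),
\end{equation}
with the upper sign in i) and the lower sign in ii). In particular, $g$ is even or odd.

\emph{Imaginary zeros.} The ratio of consecutive coefficients shows that $(1-q)M$ is annihilated by $\Theta(D+u-\Theta)-q(\Theta-u)(D-\Theta)$, where $\Theta=q\,d/dq$. In terms of $y(a)=e^{xa}\sin a\;p(x,a)$, this reads
$$y''+\rho y=0,\qquad \rho(a)=D^2-x^2-2Dx\cot a,\qquad y(0)=0,\quad y'(0)=D.$$
Let $\omega(x)$ be the argument of $y'+iDy$ at $a=\alpha$, continued from the value $0$ at $a=0$. Then $\omega(0)=D\alpha>\pi j/2$. For $x\ge D$ we have $\rho<0$ on $(0,\alpha]$, so $\omega(x)<\pi/2$. Hence, with $r=\lceil j/2\rceil$, there are $x_0>\dots>x_{r-1}>0$ such that $\omega(x_l)=\pi/2+l\pi$.

At $x=x_l$ we have $y'(\alpha)=0$, and $y(\alpha)$ has sign $(-1)^l$. The function $\rho$ is increasing, and $y,y'$ remain positive while $\rho\le0$, so $\rho(\alpha)>0$. Following Sonin \cite[\S7.31]{Sz}, we note that $y^2+y'^2/\rho$ has derivative $-\rho'y'^2/\rho^2\le0$ on $[\alpha,\pi)$. Thus $|y(\pi-\alpha)|\le|y(\alpha)|$, which gives $|p(-x_l,\alpha)|<|p(x_l,\alpha)|$.

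It follows that \eqref{pm} has sign $(-1)^l$ at $x_l$. In ii) with $j$ even, it also takes the value $(-1)^r4\cos\alpha$ at $x=0$. So $g$ has at least $\lceil j/2\rceil-1$ zeros on the positive imaginary axis in i), and at least $\lfloor j/2\rfloor$ in ii).

\emph{Real zeros.} For real $u\ge1$, $M(u,e^{2i\alpha})$ does not vanish. Let $\psi(u)$ be minus its argument, continued from the value $0$ at $\alpha=0$. For an integer $l\ge1$,
$$M(l,q)=\frac{q^d}{l!}\,\frac{d^l}{dt^l}\Big[t^{d+1}(t-1)^{l-1}\Big]_{t=1/q}=\binom{d+l}{l}\prod_{\nu=1}^d(1-t_\nu q).$$
Here $0\le t_\nu<1$, by Rolle's theorem and $M(l,1)\ne0$. At most $l-1$ of the $t_\nu$ are non-zero, and the product tends to $(1-q)^d$ as $l\to\infty$. Therefore
$$\psi(1)=0,\qquad 0<\psi(l)<(l-1)\Big(\frac\pi2-\alpha\Big)\quad(l\ge2),\qquad \lim_{l\to\infty}\psi(l)=d\Big(\frac\pi2-\alpha\Big).$$

In i), $g=-|M|\sin\psi$ and $\psi(l)\to\pi(d-j)/2$. We obtain $\lceil(d-j)/2\rceil$ zeros $u_0=1,u_1,\dots$ with $\psi(u_l)=l\pi$ and $u_l\ge2l+1$. In ii), $g=|M|\cos(\psi+\alpha)$ and $\psi(l)+\alpha\to\pi(d-j)/2$. We obtain $\lfloor(d-j)/2\rfloor$ zeros $u_0,u_1,\dots$ with $\psi(u_l)+\alpha=\pi/2+l\pi$ and $u_l>2l+2$.

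Together with their negatives, and with $0$ if $g$ is odd, the zeros found are as many as the parity of $g$ and the bound $\deg g\le d$ allow. Hence
$$g(u)=\kappa u^e\prod_l\Big(1+\frac{u^2}{v_l^2}\Big)\prod_l\Big(1-\frac{u^2}{u_l^2}\Big)$$
with $e\in\{0,1\}$ and real $v_l$. We have $\kappa>0$, because $g(2)<0$ in i) and $g(1)>0$ in ii). Finally, $(1-u^2/a^2)/(1-u^2/b^2)\succeq0$ for $a\ge b>0$. Pairing each $u_l$ with the factor of index $2l+1$, respectively $2l+2$, in \eqref{prod} completes the proof.
\end{proof}

\section{Zeros of the ``period polynomials''}\label{zeros}
We first dispose of the two smallest weights. We then establish the signs needed for $\phi\ge0$ and for $\phi<0$, and count the zeros.

\subsection{The case of weights $4$ and $6$}\label{small}
Riemann's function $\xi$ is the two-sided Laplace transform of a positive function \cite[\S10.1]{T}. Hence the even function $\Xi(v)=\xi(k/2+v)\xi(k/2-v)$ has non-negative Taylor coefficients. By the duplication formula, $\Lambda(k/2+v)$ is a constant multiple of $\Xi(v)/(4-v^2)$ if $k=4$, and of $v\,\Xi(v)/(9-v^2)$ if $k=6$. Let $g$ be the $m$-th derivative of this quotient. It is even or odd, and all its Taylor coefficients of that parity are positive.

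For $k=4$, $F_m$ is a multiple of $g(1)+2g(0)z+g(-1)z^2$, and $0\le g(0)<g(1)$. This proves the claim.

For $k=6$, $F^-_m$ is a non-zero multiple of $z(1\pm z^2)$. If $m$ is even, $F_m$ is a multiple of $(1-z^2)\big(g(2)(1+z^2)+4g(1)z\big)$, and $g(2)>2g(1)>0$. If $m$ is odd, $e^{-2i\theta}F_m(e^{i\theta})$ is a multiple of
$$g(2)\cos2\theta+4g(1)\cos\theta+3g(0).$$
The Taylor expansion of $g$ shows that this is positive at $\theta=0$ and $\theta=\pi$. It is negative at $\theta=3\pi/4$, because the factor $1/(9-v^2)$ forces $g(1)\ge\frac{10}9g(0)$. This proves Theorem \ref{main} for $k\le6$. From now on $w\ge6$.

\subsection{The case $\phi\ge0$}
\begin{prop}\label{right}
Let $0\le j\le h-1$, $m\equiv j\pmod2$ and $z=ie^{-i\phi_j}$. Then $F_m(z)/z$ and $F_m^-(z)/z$ are positive.
\end{prop}
\begin{proof}
Both numbers are real by \eqref{sym}. With $\phi=\phi_j$ and $u$ real, \eqref{F} gives
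$$\re\frac{F(u,z)}z=2\cc\sum_{n\text{ odd}}\gamma_n^wZ_n\cos(n-1)\phi+2\sn\sum_{n\text{ even}}\gamma_n^wZ_n\sin(n-1)\phi.$$
Apply Proposition \ref{MP} at $\phi$ and at $\pi-\phi$, and add. With $n$ ranging over $1\le n\le w-1$, we get
\begin{equation}\label{model}
\cc\sum_{n\text{ odd}}(\gamma_{n-1}^{w-1}+\gamma_n^{w-1})\cos(n-1)\phi\succeq0,\qquad
\sn\sum_{n\text{ even}}2\gamma_{n-1}^{w-2}\sin(n-1)\phi\succeq0.
\end{equation}
The coefficients in these two sums equal $2\gamma_n^w+e_n$, where
\begin{equation}\label{en}
e_n=K_{n-1}\frac{P_{w-1-n}}{P_{n-1}}\cdot\frac{u}{n(w-n)}\cdot
\begin{cases}w-2n+2u&(n\text{ odd}),\\ 2(w-2n+u)&(n\text{ even}).\end{cases}
\end{equation}
Subtracting \eqref{model} thus replaces $2\gamma_n^wZ_n$ by $r_n:=2\gamma_n^w(Z_n-1)-e_n$ for $1\le n\le w-1$. The term $n=0$ is $a\sin\phi$, where $a:=-2\sn\gamma_0^wZ_0$.

The indices $n$ and $w-n$ contribute equally to the coefficient of $u^m$. We therefore keep only $n\le h$, and a prime on a sum indicates this range, with the term $n=h$ halved. The partial sums of $\sin\phi+\sin3\phi+\cdots$ are non-negative. So Lemma \ref{mono} and partial summation show that
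$$\sump_{n\ge2\text{ even}}e_n\sin(n-1)\phi\succeq0,\qquad \sump_{n\ge2\text{ even}}\gamma_n^w(Z_n-1)\sin(n-1)\phi\succeq0.$$
For a lower bound, we may thus replace the factor $\sn$ by $\sn_+$ in front of the first sum and by $-\sn_-$ in front of the second. We use $\sin(n-1)\phi\le1$ for the terms $n\ge6$ of the first sum, and $\sin(n-1)\phi\le(n-1)\sin\phi$ for all others. Both assertions now follow from the next lemma.
\end{proof}

\begin{lem}
For $w\ge6$ we have
\begin{align}
\cc r_1&\succ\sump_{n\ge3\text{ odd}}|\cc r_n|+\sn_+\sump_{n\ge6\text{ even}}e_n,\label{A}\\
a&\succeq\sn_+\sump_{n=2,4}(n-1)e_n+2\sn_-\sump_{n\ge2\text{ even}}(n-1)\gamma_n^w(Z_n-1).\label{B}
\end{align}
\end{lem}
\begin{proof}
The Abel--Plana formula
$$\zeta(s)=\frac1{s-1}+\frac12+i\int_0^\infty\frac{(1+iy)^{-s}-(1-iy)^{-s}}{e^{2\pi y}-1}dy$$
and the bound $|\log(1+iy)|\le y$ show that, for real $s\ge1$ and $j\ge1$,
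\begin{equation}\label{AP}
\frac1{j!}\Big|\frac{d^j}{ds^j}\Big(\zeta(s)-\frac1{s-1}\Big)\Big|\le\frac{2\zeta(j+1)}{(2\pi)^{j+1}}.
\end{equation}

We begin with \eqref{A}. Put $t=u/2$, $C_n=\cc K_n$, $R_n=P_{w-2}/P_n$ and $\Omega=R_4\succeq0$. We bound each term by $\Omega$ times a series in $t$ with the coefficients below. Row 0 is a lower bound for $w\ge10$. The other rows are upper bounds.
\begin{center}\small
\begin{tabular}{cl|ccccccc}
&&$1$&$t$&$t^2$&$t^3$&$t^4$&$t^5$&$t^j,\ j\ge6$\\ \hline
0&$\cc r_1$&1.28&4.53&6.59&8.83&10.8&12.1&12.4\\ \hline
1&$|\cc r_3|$&0.22&0.74&1.70&3.10&3.51&3.17&5.7\\
2&$|\cc e_n|$, odd $n\ge5$&0.50&0.40&2.47&1.98&2.08&1.66&0.9\\
3&$2|\cc\gamma_n^w|(Z_n-1)$, odd $n\ge5$&0.23&0.23&1.10&1.10&1.10&1.10&1.1\\
4&$\sn_+e_n$, even $n\ge6$&0&3.15&0.84&2.28&0.61&3.43&2.1\\ \hline
&sum of rows 1--4&0.95&4.52&6.11&8.46&7.30&9.36&9.8
\end{tabular}
\end{center}
Rows 2--4 bound the sums over the indicated $n$. For $w=6,8$ these sums are empty, and we will see that row 0 holds after subtracting $1.3$ from each entry but the first. So the table implies \eqref{A} in all cases.

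\emph{Row 0.} With $\eta=(1-u)\zeta(2-u)$, we have
$$\frac{\cc r_1}\Omega=\frac\Delta{1-t}\Big[(2\eta-2+u)+\frac{u(2\eta-1)}{w-1}+2\eta\Big(1+\frac u{w-1}\Big)(\zeta(w+u)-1)\Big],$$
where $\Delta=(1+2t)(1+\frac{2t}3)(1+\frac t2)\prod_{l\ge2}(1-t^2/l^2)^{-1}$. The coefficients of $\Delta$ are positive with sum $15$, and begin
$$1,\ 3.1667,\ 3.3116,\ 2.7090,\ 1.9690,\ 1.2189,\ 0.7414.$$
Next, $\zeta(2-2t)=(1-2t)^{-1}+0.64493-0.12490t-0.02144t^2+\cdots$. By \eqref{AP}, the omitted coefficients have absolute sum less than $0.0164$. Hence
$$\frac\eta{1-t}=1.64493+0.23016t+0.45853t^2+\sum_{j\ge3}\eta_jt^j,\qquad0.485<\eta_j<0.518.$$

The first term in the bracket therefore contributes at least
$$1.289,\ 4.544,\ 6.646,\ 8.89,\ 10.86,\ 12.2,\ 13.2.$$
The second contributes at least $0$ for $j\le5$ and at least $-0.7$ for $j\ge6$. For the third, the coefficients of $\Delta\eta/(1-t)$ lie in $[0,11.6]$. The negative coefficients of $\zeta(w+2t)$ occur in odd degrees and have absolute sum $\frac12(\zeta(w-2)-\zeta(w+2))$. So the third term contributes at least $0$ in degree $0$, and at least $-1.3$ in every degree. If $w\ge10$, it contributes at least $-0.007$ in degree $1$ and at least $-0.055$ in every degree.

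\emph{Row 1.} The non-constant coefficients of $\zeta(4-2t)=\zeta(4)+0.1378t+0.1301t^2+\cdots$ are at most $0.138$, by \eqref{AP}. Those of $Z_3$ are therefore at most
$$0.138\,\zeta(w-2)+\zeta(4)\big(\tfrac12\zeta(w-4)+\tfrac12\zeta(w)-\zeta(w-2)\big).$$
This is less than $0.42$ for $w=6$ and less than $0.17$ for $w\ge8$. Including the factor $\frac12$ when $w=6$, we get
$$Z_3-1\preceq0.11+\frac{0.21t}{1-t},\qquad\frac{w-6+2u}{w-3}\preceq1.1\,\frac{P_{w-2}}{P_{w-4}}.$$
So the term $n=3$ has the form $XC_3-YC_2$, with $0\preceq X\preceq X_0\Omega$, $0\preceq Y\preceq Y_0\Omega$ and
$$X_0=0.22+0.53t+0.63(t^2+t^3+\cdots),\qquad Y_0=0.734t+0.856t^2+0.245t^3.$$
Here $C_2=1-3.3551t^2-2.3306t^4-\cdots$ has no further positive coefficients and equals $-6$ at $t=1$. Consequently, in $C_3=(1-\frac49t^2)C_2=1-3.7995t^2-0.8395t^4+\cdots$ the omitted coefficients have absolute sum less than $3$. Row 1 dominates both $X_0(C_3)_++Y_0(C_2)_-$ and $X_0(C_3)_-+Y_0$.

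\emph{Rows 2 and 3.} We have $C_n=\prod_{j\le n\text{ odd}}(1-4t^2/j^2)\prod_{l>n/2}(1-t^2/l^2)^{-1}$. For $n\ge4$ this lies between $-\cc_-K'$ and $\cc_+K'$, where $K'=\prod_{l\ge3}(1-t^2/l^2)^{-1}$. Thus
$$|C_n|\preceq\overline C:=1+4.94t^2+4.15t^4+1.8(t^6+t^8+\cdots).$$
For odd $n\ge5$, \eqref{en} gives $|\cc e_n|\preceq\overline C\,\frac unR_{n-1}$. The telescoping bound
\begin{equation}\label{tel}
\frac{2u}nR_{n-1}\preceq R_{n-3}-R_{n-1},
\end{equation}
used for $n\ge7$, shows that the sum is $\preceq(\frac12+\frac u5)\overline C\Omega$. This is row 2.

For row 3, $|\cc\gamma_n^w|\preceq\overline C\Omega$. The coefficients of $Z_n-1$ in $t$ have sum at most $\zeta(n-1)\zeta(n+3)-1$, and these numbers add up to less than $0.111$ over odd $n\ge5$.

\emph{Row 4.} For even $n\ge6$ we have $e_n\preceq K_5\frac{2u}nR_{n-1}$. By \eqref{tel} for $n\ge8$, the sum is $\preceq K_5(1+\frac u3)R_5\preceq K_5(1+\frac{4t}{15})\Omega$. Moreover,
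$$\sn_+K_5=3.142t+2.279t^3+3.426t^5+2.089t^7+\cdots,$$
with smaller coefficients afterwards. This completes the proof of \eqref{A}.

We turn to \eqref{B}. We now expand in $u$ and take out the common factor $P_w/P_6$. We have
$$a=\pi\cdot\frac{-u\zeta(1-u)\zeta(N+u)}{1-u}\cdot\prod_{j\ge3\text{ odd}}\Big(1-\frac{u^2}{j^2}\Big)^{-1}\cdot\frac{P_6}{P_1}\cdot\frac{P_w}{P_6}.$$
By \eqref{AP}, in $-u\zeta(1-u)=1-0.5772u+0.0728u^2+\cdots$ the omitted coefficients have absolute sum less than $0.012$. The negative coefficients of $\zeta(N+u)$ have absolute sum less than $0.007$. Hence
$$a\succeq\pi\Big(1+\frac{0.4u}{1-u}\Big)(1+0.23u^2)\frac{P_6}{P_1}\cdot\frac{P_w}{P_6}\succeq\frac{5.4u}{1-u}\cdot\frac{P_w}{P_6}.$$

On the right of \eqref{B}, formula \eqref{en} bounds the first sum by $uP_w/P_6$ times
$$K_1\frac{P_6}{P_1}+\frac32K_3\frac{P_6}{P_3}\preceq2.5+2.375u+2.07(u^2+u^3+\cdots).$$
After multiplication by $u\sn_+$, the coefficient of $u^2$ is at most $3.93$ and the later ones are at most $3.74$. In the second sum, $\gamma_n^w\preceq K_2P_w/P_2$, and the coefficients of $K_2P_6/P_2$ are at most $1$. At $u=1$ we have $2\sn_-<1.302$ and
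$$\sump_{n\ge2\text{ even}}(n-1)(Z_n-1)\le\sum_{n\ge2\text{ even}}(n-1)\big(\zeta(n)\zeta(\max(6,n+2))-1\big)<1.14.$$
So the second term contributes at most $1.49$ to each coefficient, and nothing below degree $3$. Since $3.74+1.49<5.4$, we obtain \eqref{B}.
\end{proof}

\subsection{The case $\phi<0$}
\begin{prop}\label{left}
We have $H(u,1)\succ0$. For $0<\vartheta\le\pi/2-\pi/w$, we have $\im H(u,e^{-i\vartheta})\succ0$, where the imaginary part is taken coefficientwise.
\end{prop}

The proof compares all terms with $W:=(1+u/2)\Pi_3^N\succ0$. Set $V=\Pi_6^{N+5}$ and
$$\hat c=\frac8{\pi^2}\cc_-=u^2+\cdots,\qquad\hat s=\frac{48}{\pi^3}\sn_-=u^3+\cdots,\qquad b=\sin\vartheta-\vartheta\cos\vartheta.$$

\begin{lem}\label{comp}
The following hold.
\begin{enumerate}
\item[i).] $\Pi_1^N\sin((1-u)\vartheta)\succeq(\sin\vartheta+bu)W$ for $0<\vartheta\le\pi/2$.
\item[ii).] $\E(1+G_N/2\pi)^u\preceq V$.
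\item[iii).] $e^{\pi u/2}V\preceq6W$, $\hat cV\preceq1.4W$ and $\hat sV\preceq1.4uW$. If $N\ge24$, then also $uV/(1-u/3)\preceq2W$.
\end{enumerate}
\end{lem}
\begin{proof}
For i), we write
$$\frac{\sin((1-u)\vartheta)}{1-u}=\int_0^\vartheta\cos x\cos ux\,dx+u\int_0^\vartheta(\cos x-\cos\vartheta)\cos ux\,dx.$$
The two weights have masses $\sin\vartheta$ and $b$, and each is $\cos x$ times a decreasing function on $[0,\pi/2]$. After normalization, their moments are therefore at most those of $\cos x$ on $[0,\pi/2]$, whose cosine transform is $\cc/(1-u^2)$. At $u=2$, the negative terms of this last series have absolute sum $\frac12(\frac15\cosh\pi-\frac13)<1$. So each normalized transform, divided by $1-u/2$, is $\succeq1+u/2$. This gives i).

For ii), the function $x\mapsto\log^m(1+G_N/x)$ is decreasing and convex. With an independent $G_6$, Jensen's inequality gives $\E(1+G_N/2\pi)^u\preceq\E(1+G_N/G_6)^u=V$.

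For iii), we have $V\preceq\Pi_6^N\Pi_8^{12}$ since $N\ge7$. In the variable $u/3$, the first coefficients of the three series to be compared are approximately
$$\begin{array}{l|cccccccc}
(1+u/2)\Pi_3^5&1&3.85&7.25&10.55&13.48&15.95&17.97&19.58\\
e^{\pi u/2}\Pi_8^{12}&1&6.2&19.7&42.1&68.3&90.0&100.4&97.5\\
\hat c\,\Pi_8^{12}&0&0&9&13.8&12.7&9.1&18.0&22.0
\end{array}$$
The first sequence increases, because of the factor $(1-u/3)^{-1}$. The second is log-concave, being a convolution of log-concave sequences, so it continues to decrease. The later terms of the third are less than $24$. Indeed, the coefficients of $\Pi_8^{12}$ are below $1.54$, and below $0.19$ from degree $6$ on, while those of $\hat c-u^2$ have sum less than $13.6$.

This proves the first two inequalities. The third follows from $\hat s\preceq u\hat c$, and the last from $\Pi_{N+1}^{N+5}\preceq(1-u/5)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{left}]
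We use $1\le\sigma_{-N}(n)\le\zeta(N)\le\zeta(7)$ throughout. Lemma \ref{comp} ii) gives $H(u,1)\succeq\Pi_1^N-0.012V\succ0$.

For the second claim, set $\varepsilon=\cos\vartheta$, $\lambda=2\pi\varepsilon$ and $\tau=w\varepsilon$, so that $\tau\ge w\sin(\pi/w)\ge3$. For $n\ge1$ put
$$x_n=n\lambda,\qquad\beta_n=2\pi n(1-\sin\vartheta)=\frac{\varepsilon x_n}{1+\sin\vartheta},\qquad y=\frac{G_N}{2\pi n}=\frac{\varepsilon G_N}{x_n},$$
and write $\log(y+e^{i\vartheta})=A+iB$. Then
\begin{equation}\label{imH}
\im H(u,e^{-i\vartheta})=\zeta(k)\Pi_1^N\sin((1-u)\vartheta)+2\pi\sum_{n\ge1}\sigma_{-N}(n)e^{-x_n}\E\big[e^{uA}\sin(\beta_n+uB)\big].
\end{equation}
The first term is $\succeq(\sin\vartheta+bu)W$. In the sum we have
$$\max(1,y)\le e^A\le1+y,\qquad0\le B\le\min(\vartheta,\arctan(1/y)).$$
Maximizing $(\arctan x)^2/x$ and $(\arctan x)^3/x^2$ gives $B^2\le0.65/y$ and $B^3\le0.49/y^2$.

\emph{Step 1: the terms with $\beta_n>\pi/2$.} Since $2B/\pi\le\sin\vartheta$, we have
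$$|\sin(\beta_n+uB)|\preceq\min(1,2\pi n\sin\vartheta)\,e^{\pi u/2}.$$
By Lemma \ref{comp}, these terms contribute $\succeq-6\mu W$, where
$$\mu=2\pi\zeta(7)\sum_{\beta_n>\pi/2}e^{-x_n}\min(1,2\pi n\sin\vartheta).$$
If $\sin\vartheta\le0.4$, then $\lambda>5.75$ and $\mu<0.13\sin\vartheta$. If $0.4\le\sin\vartheta\le0.75$, then $\mu/\sin\vartheta$ is at most $2\pi\zeta(7)/((e^\lambda-1)\sin\vartheta)$, which increases with $\vartheta$ and stays below $0.14$. This proves the proposition for $\sin\vartheta<3/4$, because then every $\beta_n$ exceeds $\pi/2$.

From now on $\sin\vartheta\ge3/4$. The terms in question then have $n\ge2$, and $x_n>18.5/\lambda$ if $\sin\vartheta\ge7/8$. Note that $\lambda=3.04\ldots$ when $\sin\vartheta=7/8$. Using $e^{-2\lambda}/(1-e^{-\lambda})$ for larger $\lambda$ and $e^{-18.5/\lambda}/(1-e^{-\lambda})$ for smaller $\lambda$, we get $\mu<0.02$. So these terms contribute $\succeq-0.12W$.

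\emph{Step 2: the terms with $\beta_n\le\pi/2$.} Here
\begin{equation}\label{minor}
\sin(\beta_n+uB)\succeq uB\cos\beta_n-\tfrac12\beta_nB^2\hat c-\tfrac16B^3\hat s.
\end{equation}
For any function $f$,
\begin{equation}\label{shift}
\E\big[y^{-1}f(G_N)\big]=\frac{x_n}\tau\E f(G_w),\qquad\E\big[y^{-2}f(G_N)\big]=\frac{x_n^2}{\tau(\tau-\varepsilon)}\E f(G_{w-1}).
\end{equation}
Also $\sum_nx_n^2e^{-x_n}=\lambda^2\cosh(\lambda/2)/(4\sinh^3(\lambda/2))\le2/\lambda$. Hence the $\hat c$-terms subtract from \eqref{imH} at most
$$\frac{0.65\,\zeta(7)}{(1+\sin\vartheta)\tau}\,\hat cV\preceq0.175W,$$
and the $\hat s$-terms subtract at most
$$\frac{0.49\,\zeta(7)}{3\varepsilon\tau(\tau-\varepsilon)}\,\hat sV\preceq\frac{0.231}{\varepsilon(9-3\varepsilon)}\,uW.$$
The last series is $\preceq buW$ if $\varepsilon\ge1/36$. To check this, use $b\ge1-\pi\varepsilon/2$ for $\varepsilon\le0.6$, and $b>0.18$ otherwise. Since $0.12+0.175<3/4$, the proposition follows for $\varepsilon\ge1/36$.

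\emph{Step 3: the range $\varepsilon<1/36$.} Now $w\ge114$, $\tau>3.141$, $\lambda<0.175$ and $b>0.95$. Since $x^2e^{-x}<0.542$, the $\hat s$-terms with $n\le20$ subtract at most $0.9uW\preceq buW$. We will cover the remaining ones with the positive terms $uB\cos\beta_n$ of \eqref{minor}.

Put $S=\max(1,0.4\varepsilon G_w)$, $\mathcal S=\E S^u$ and $\mathcal S_0=\E[S^u1_{S>1}]$. By Chernoff's bound, the probability that $S=1$ is at most $(0.8e^{0.2})^w<0.08$. So $\mathcal S_0\succeq0.92\,\mathcal S$.

If $x$ has density $x^2e^{-x}/2$, then $v=x/(x+2.5)$ has density $v^2(x+2.5)^4e^{-x}/5\le3\cdot1.57^3v^2$. Its distribution function is thus at most $\min(1,(1.57v)^3)$. Comparing each term with the integral over $[x_{n-1},x_n]$, we get
$$\lambda\sum_{n>20}x_n^2e^{-x_n}\Big(1+\frac{2.5}{x_n}\Big)^u\preceq2\Big(\frac{21}{20}\Big)^2\frac{1.57^u}{1-u/3}.$$
Moreover, $\E(1+\varepsilon G_{w-1}/x_n)^u\preceq\mathcal S\,(1+2.5/x_n)^u$. By \eqref{shift}, the $\hat s$-terms with $n>20$ therefore subtract at most
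\begin{equation}\label{neg}
\frac{0.058}{\varepsilon\tau}\,\mathcal S\,\hat s\,\frac{1.57^u}{1-u/3}.
\end{equation}

For the positive terms, we apply \eqref{shift} and keep only $x_n\le3/4$ and $S>1$. Then $y=2.5S/x_n\ge10/3$ and $\beta_n<0.011$, which give $yB\cos\beta_n>0.96$. So these terms contribute at least
$$\frac{0.96u}{\varepsilon\tau}\,\mathcal S_0\,\lambda\sum_{x_n\le3/4}x_ne^{-x_n}\Big(\frac{2.5}{x_n}\Big)^u.$$
For $\lambda\le x\le3/4$ we have $\lambda\sum_{x_n\le x}x_ne^{-x_n}\ge0.11(4x/3)^3$. Indeed, the left side is at least $x^2e^{-x}/4$, which suffices for $x\le1/2$. It is also at least $\int_0^{x-0.175}se^{-s}ds$, which suffices for $x\ge1/2$.

The coefficients of $(2.5/x)^u$ are non-negative and decreasing in $x\le3/4$. By partial summation, the contribution is therefore at least
$$\frac{0.96\cdot0.11}{\varepsilon\tau}\cdot\frac{u\,\mathcal S_0}{1-u/3}\Big[\Big(\frac{10}3\Big)^u-\Big(\frac{4\lambda}3\Big)^3\Big(\frac{2.5}\lambda\Big)^u\Big].$$
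Here $\mathcal S_0(2.5/\lambda)^u=\E[(G_w/2\pi)^u1_{S>1}]\preceq V$. So the second term in the bracket subtracts at most $0.016\,uV/(1-u/3)\preceq0.032W$.

Since $10/3>1.57e^{3/4}$, the first term dominates \eqref{neg} provided that
$$0.097\,\frac{e^{3u/4}}{1-u/3}\succeq0.058\,\frac{\hat s/u}{1-u/3}.$$
This is a comparison of the partial sums of the two numerators at $u=3$. On the right they vanish in degrees $0$ and $1$, equal $0.522$ in degrees $2$ to $5$, and never exceed $0.85$. On the left they exceed $0.56$ from degree $2$ on and $0.91$ from degree $6$ on. Altogether,
$$\im H(u,e^{-i\vartheta})\succeq(\sin\vartheta-0.12-0.175-0.032)W\succ0.$$
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{loc}}
By Section \ref{small} we may assume $k\ge8$. By \eqref{sym}, the function
$$T(\phi)=i^{-m-1}e^{ih\phi}F_m(ie^{-i\phi})$$
is real. We claim that it has the sign of $i^{j-m}$ at $\phi_j$ whenever $j\equiv m\pmod2$. For $j=-h$, this is to be read as the sign immediately to the right of $-\pi/2$.

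For $j\ge0$ and $z=ie^{-i\phi_j}$ we have $T(\phi_j)=i^{j-m}F_m(z)/z$, so the claim is Proposition \ref{right}. For $\phi=\vartheta-\pi/2$ with $0\le\vartheta<\pi/2$, Lemma \ref{Hlem} gives
$$T(\phi)=2\im\big(i^{-m}e^{ih\phi}H_m(e^{-i\vartheta})\big),$$
where $H_m$ is the coefficient of $u^m$ in $H$. For $-h<j<0$, this shows that $T(\phi_j)=2i^{j-m}\im H_m(e^{-i\vartheta})$. For $j=-h-1$, it shows that $T(\phi_j)=2i^{j-m}H_m(1)$. For $j=-h$, it shows that $T(\phi)=2i^{j-m}\im(e^{ih\vartheta}H_m(e^{-i\vartheta}))$, and $H_m(e^{-i\vartheta})$ lies in the open first quadrant for small $\vartheta>0$. In all three cases the claim follows from Proposition \ref{left}.

If $m\not\equiv h\pmod 2$, we have found $h$ zeros of $F_m$ on the open upper half of the unit circle. If $m\equiv h\pmod 2$, we have found $h-1$, and $F_m(\pm1)=0$ by \eqref{sym}. Together with the complex conjugates, this gives $w$ distinct zeros of a non-zero polynomial of degree at most $w$. Part i) of both theorems follows.

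Finally, define $T^-$ like $T$, with $F_m^-$ in place of $F_m$. The polynomial $F^-_m(z)/z$ is real and even. So its positivity in Proposition \ref{right} extends to $z=ie^{-i\pi j/(w-2)}$ for all integers $j\equiv m\pmod2$. Thus $T^-$ alternates in sign at these $w-2$ points of the circle. This accounts for all zeros of $F_m^-(z)/z$ and proves part ii) of both theorems. \qed

\medskip
\noindent{\bf Remark.} The sign conditions used above are linear in $F_m$. Hence, for $k\ge8$, both theorems remain true when $\Lambda^{(m)}$ is replaced by a non-zero convergent combination, with non-negative coefficients, of derivatives whose orders have the parity of $m$. Examples are $\Lambda(s+a)+\Lambda(s-a)$ and $\Lambda(s+a)-\Lambda(s-a)$ for $0<a<1$.

\end{document}
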